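\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb R}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[A degree formula on unbounded domains]{Compactness and a degree formula for fractional elliptic problems on exterior and asymptotically conical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $(-\Delta)^su+u=u^{p-1}$ with zero exterior data in an asymptotically conical open set $\Omega\subsetneq\R^N$, where $N\ge2$, $s\in(0,1)$ and $p\in(2,2^*_s)$. We prove that the set of all such solutions is compact, with no bound on the energy assumed, and that its Leray--Schauder degree is $\chi(\Sigma)-1$, where $\Sigma$ is the link of $\Omega$ at infinity. A solution therefore exists whenever $\chi(\Sigma)\ne1$. Bounded domains, exterior domains and half-spaces are special cases. No smallness or symmetry of the domain is required, and no uniqueness or nondegeneracy for the limit problem is used.
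\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the problem
$$
\left\{\begin{array}{ll}
(-\Delta)^su+u=u^{p-1},\quad u>0&\mbox{in }\Omega,\\
u=0&\mbox{in }\R^N\setminus\Omega,
\end{array}\right.\leqno{(P)}
$$
where $N\ge2$, $s\in(0,1)$, $2<p<2^*_s=2N/(N-2s)$ and $\Omega\subset\R^N$ is open. Solutions are weak solutions in $H^s(\R^N)$. We ask which feature of an unbounded set $\Omega$ forces $(P)$ to be solvable, and how large the set of solutions can be.

For $s=1$, Esteban and Lions \cite{EL} showed that there is no solution in half-spaces and smooth epigraphs. Benci and Cerami \cite{BC} found a solution in exterior domains with a small hole, and Bahri and Lions \cite{BL} removed the smallness condition. Domains with unbounded boundary were treated under periodicity assumptions or with a concentrating coefficient in \cite{CMP,Mo}. Bounded solutions which need not decay are studied in \cite{BGW}.

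For $s\in(0,1)$, Alves, Molica Bisci and Torres Ledesma \cite{AMT} proved that $(P)$ is solvable in exterior domains with a small hole. Yi \cite{Yi} considered a half-space with a hole. These results produce a solution in an energy range where the Palais--Smale condition can be checked, and they give no control of the other solutions. Such control cannot be taken for granted. For $s=1$, a slowly decaying repulsive potential can generate positive solutions with arbitrarily many peaks \cite{WY}. Moreover, the uniqueness theorem of \cite{FLS} for the equation in $\R^N$ concerns only solutions of Morse index one.

We work in the following class of sets, which need not be connected.

\begin{definition}\label{def}
A nonempty open set $\Omega$ is \emph{asymptotically conical} if $\Omega=\{\psi>0\}$ for some $\psi\in C^2(\R^N)$ such that $\psi(t\,\cdot)/t\to\psi_0$ in $C^2_{loc}(\R^N\setminus\{0\})$ as $t\to\infty$, and $0$ is a regular value of both $\psi$ and $\psi_0$. Its \emph{link} is $\Sigma=\{\omega\in S^{N-1}:\psi_0(\omega)>0\}$.
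\end{definition}

Bounded domains correspond to $\Sigma=\emptyset$ and exterior domains to $\Sigma=S^{N-1}$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Our first result bounds all solutions.

\begin{theorem}\label{T1}
Let $\Omega\neq\R^N$ be asymptotically conical. There is $C=C(\Omega,s,p)$ such that every solution of $(P)$ satisfies
$$u(x)\le C\langle x\rangle^{-N-2s}.$$
The set of solutions is compact in $H^s(\R^N)$. The constant is locally uniform in $p$.
\end{theorem}

Fix $\beta$ with $(N+2s)/(p-1)<\beta<N+2s$. Let $X$ be the space of continuous functions with $\|u\|_X=\sup\langle x\rangle^\beta|u|<\infty$, and let $G_\Omega$ be the Dirichlet inverse of $(-\Delta)^s+1$. The solutions of $(P)$ are the nonzero fixed points of the compact map $u\mapsto G_\Omega((u^+)^{p-1})$ on $X$. By Theorem \ref{T1} they have a total Leray--Schauder degree $\mathfrak d(\Omega)$. Our main result computes it in terms of the Euler characteristic $\chi$.

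\begin{theorem}\label{T2}
Let $\Omega\ne\R^N$ be asymptotically conical with link $\Sigma$. For all $s\in(0,1)$ and $p\in(2,2^*_s)$,
$$\mathfrak d(\Omega)=\chi(\Sigma)-1.$$
\end{theorem}

The Leray--Schauder index formula gives the following consequence.

\begin{corollary}
If $\chi(\Sigma)\neq1$, then $(P)$ has a solution. If all solutions are nondegenerate, then there are finitely many, and their Morse indices $m(u)$ satisfy $\sum_u(-1)^{m(u)}=\chi(\Sigma)-1$. In that case there are at least $|\chi(\Sigma)-1|$ solutions.
\end{corollary}

The formula gives $-1$ for bounded domains, as in \cite{dFLN}. It gives $0$ for a half-space, where there is no solution. For every exterior domain it gives $(-1)^{N+1}$, so the existence theorem of \cite{AMT} is a special case and needs no smallness. A domain with $k$ convex conical ends has degree $k-1$. A domain of $\R^3$ which at infinity is the complement of $k$ disjoint circular cones has degree $1-k$.

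The formula is a nonlocal phenomenon. The set $\{x_N^2>1+|x'|^2\}$ has degree $1$, so it carries a solution for every $s<1$. For $s=1$ it carries none, by \cite{EL} applied to each component. When $\chi(\Sigma)=1$ we make no claim about existence.

The proofs rest on a comparison of two forces. A peak at distance $d$ from another peak is attracted with a force of order $d^{-N-2s-1}$. A boundary at that distance repels it with a force of order at most $d^{-N-4s-1}$. To use this for arbitrary solutions, which need not look like sums of peaks, we apply the method of moving planes near an extreme point of a superlevel set. The comparison fails where the reflection meets $\R^N\setminus\Omega$, and we absorb this failure by the nonlocal contribution of the rest of the solution. The conclusion is that only a single peak can escape to infinity. Such peaks contribute $-\chi(\Sigma)$ to the degree of a large truncation of $\Omega$.

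We use antisymmetric maximum principles as in \cite{JW,CLL,DPTV}, the integral form of moving planes from \cite{CLO}, and a test function from \cite{DDW}. The order of the boundary repulsion was found in \cite{DDDV}. Degree formulas involving the Euler characteristic are known for mean field equations \cite{CL}. The degree of semiclassical multi-peak solutions of fractional equations is computed in \cite{DFGX}.

Section 2 collects preliminary facts. Section 3 contains the main a priori estimate. Section 4 estimates the force on a distant peak and proves Theorem \ref{T1}. Section 5 proves Theorem \ref{T2}.

\section{Preliminary results}

Put $\alpha=N+2s$, $f(t)=(t^+)^{p-1}$, $F(t)=(t^+)^p/p$ and
$$Au(x)=(-\Delta)^su(x)=c_{N,s}\,\mathrm{PV}\!\int\frac{u(x)-u(y)}{|x-y|^\alpha}\,dy.$$
The exponent $p$ may vary in a compact subinterval of $(2,2^*_s)$, and constants are uniform there. We fix $\delta\in(0,1/4]$ with $f'(\delta)\le1/4$. We pass to subsequences without further notice.

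\subsection{Green operators}
Let $G$ denote both $(A+1)^{-1}$ on $\R^N$ and its kernel. The kernel is positive, radial and strictly decreasing, with $\int G=1$. For some $c>0$,
\begin{equation}\label{G}
G(x)+|x||\nabla G(x)|\le C\min\{|x|^{2s-N},|x|^{-\alpha}\},\qquad \nabla G(x)=-(c+o(1))\frac{x}{|x|^{\alpha+2}}\quad(|x|\to\infty).
\end{equation}
For the bounds and the asymptotics of $G$ see \cite{BG}, \cite{FQT} and \cite[Appendix C]{FLS}. Those of $\nabla G$ follow from the identity $\nabla G_N=-2\pi xG_{N+2}$ between the kernels in dimensions $N$ and $N+2$, which holds because $G$ is a mixture of Gaussians. The kernel $\tilde G$ of $(A+\frac12)^{-1}$ satisfies the same bounds.

Let $O$ be an open set with uniformly $C^2$ boundary. Bounded solutions $v$ of the Dirichlet problem in $O$ satisfy
\begin{equation}\label{Cs}
\|v\|_{C^s(\R^N)}\le C\big(\|v\|_\infty+\|Av\|_{L^\infty(O)}\big),
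\end{equation}
where $C$ depends only on $N$, $s$ and the regularity of $\partial O$. This is the barrier argument of \cite[Section 2]{RS}, where boundedness of the domain serves only to estimate $\|v\|_\infty$. By the interior estimates recalled there, bounded solutions of our equations are locally $C^\gamma$ for all $\gamma<1+2s$, and so they are classical.

Let $0\le g\in L^1\cap L^\infty$ and $v=G_Og$. Testing with $\varphi\min\{v/\varepsilon,1\}$ for $\varphi\geq0$ shows that $(A+1)v\le g$ in $\R^N$. Together with the maximum principle, this gives
\begin{equation}\label{mu}
G_Og=Gg-G\mu,\qquad 0\le Gg-G_Og\le\sup_{\R^N\setminus O}Gg.
\end{equation}
Here $\mu=g-(A+1)v$ is a finite nonnegative measure supported in $\R^N\setminus O$. It is nonzero if $g\ne0$ and $O\ne\R^N$.

By \eqref{G} and \eqref{Cs}, the map $u\mapsto G_Of(u)$ sends bounded subsets of $X$ to equicontinuous families dominated by $C\langle x\rangle^{-\alpha}$. It is therefore compact on $X$. Its total fixed point index does not depend on $\beta$, by the commutativity property of the index.

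Suppose that $u\ne0$ is continuous, vanishes at infinity, and satisfies $0\le u\le Gf(u)$. Then $\max u\ge1$. Set
$$S=S(u)=\{u\ge\delta\}.$$
Iterating $u\le G(\frac12u+C1_S)$ gives $u\le C\tilde G*1_S$, with $C$ depending on $\|u\|_\infty$. Hence
\begin{equation}\label{tail}
u(x)\le C\min\big\{\dist(x,S)^{-2s},\ |S|\dist(x,S)^{-\alpha}\big\}.
\end{equation}
A solution of $(P)$ satisfies $u\le Gf(u)$, so it is bounded by the usual subcritical bootstrap. By \eqref{Cs} it vanishes at infinity, and by \eqref{tail} it lies in $X$. Conversely, nonzero fixed points in $X$ solve $(P)$, by the strong maximum principle.

\subsection{Truncated domains}
For $0<R,a\le\infty$ put
$$\psi_R=\psi-R^{-2}(|x|-R)_+^3,\qquad \Omega_R=\{\psi_R>0\},\qquad \psi_{0,a}=\psi_0-a^{-2}(|x|-a)_+^3,$$
where the subtracted term is absent if the parameter is $\infty$. For large finite $R$ we have $\Omega_R\subset B_{CR}$. If $t_n\to\infty$ and $R_n/t_n\to a>0$, then
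\begin{equation}\label{bd}
\psi_{R_n}(t_n\,\cdot)/t_n\to\psi_{0,a}\quad\mbox{in }C^2_{loc}(\R^N\setminus\{0\}).
\end{equation}
The function $\psi_0$ is homogeneous of degree one. At a zero $x\neq0$ of $\psi_{0,a}$ we therefore have $x\cdot\nabla\psi_{0,a}=-a^{-2}(|x|-a)_+^2(2|x|+a)$. Thus
\begin{equation}\label{star}
\nabla\psi_{0,a}\ne0\quad\mbox{and}\quad x\cdot\nabla\psi_{0,a}\le0\qquad\mbox{on }\{\psi_{0,a}=0\}\setminus\{0\}.
\end{equation}
It follows that the sets $\Omega_R$, $R_*\le R\le\infty$, are uniformly $C^2$ for some $R_*$. They are also flat at infinity. Namely, let $x_n\in\partial\Omega_{R_n}$, $|x_n|\to\infty$ and $0<d_n=o(|x_n|)$. Then $\psi_{R_n}(x_n+d_n\,\cdot)/d_n$ converges in $C^1_{loc}$ to a nonzero linear function.

\subsection{A one-sided obstruction}

\begin{lemma}\label{one}
Let $e$ be a unit vector, $b$ a nondecreasing function of $x\cdot e$ with values in $(0,2)$, and $\nu\ge0$ a finite measure. Let $u\ge0$ be continuous and nonzero, vanish at infinity, and satisfy $u=G(bf(u)-\nu)$. Suppose that some half-space $\{x\cdot e<\lambda_0\}$ contains $\supp\nu$, and that $u<\delta$ there. Then $\nu=0$ and $b$ is not strictly increasing.
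\end{lemma}

\begin{proof}
Suppose not. For $\lambda\ge\lambda_0$ let $H=\{x\cdot e<\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial H$, and put $w(x)=u(x^\lambda)-u(x)$. For a.e. $x\in H$,
$$w(x)=\int_H\big(G(x-y)-G(x-y^\lambda)\big)\Big(\big[(bf(u))(y^\lambda)-(bf(u))(y)\big]dy+d\nu(y)\Big).$$
The square bracket is at least $-(\frac12+C1_{Z_\lambda})w^-$, where $Z_\lambda=S\cap H\cap\{w<0\}$. Hence
$$\sup_Hw^-\le\big(\tfrac12+C\|G*1_{Z_\lambda}\|_\infty\big)\sup_Hw^-.$$
So $w\ge0$ in $H$ whenever $|Z_\lambda|$ is small, and in particular for $\lambda=\lambda_0$.

If $w\geq0$ in $H$, the formula gives $w>0$ a.e. in $H$. Then $|Z_{\lambda'}|\to0$ as $\lambda'\to\lambda$. The set of $\lambda$ for which $w\ge0$ in $H$ is thus open and closed in $[\lambda_0,\infty)$. Letting $\lambda\to\infty$ gives $u=0$, a contradiction.
\end{proof}

By \eqref{mu}, the lemma shows that $(P)$ has no solution in a half-space.

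\section{The main a priori estimate}

In this section $\Omega=\R^N$ is allowed. Fix $p_0\in(2,2+2s/N)$. Call $u\in X\setminus\{0\}$ \emph{admissible} if
\begin{equation}\label{adm}
u=(1-\tau)G_{\Omega_R}f(u)+\tau Gf(u)
\end{equation}
in one of the following cases:
\begin{itemize}
\item[(a)] $\tau=0$ and $R_*\le R\le\infty$;
\item[(b)] $\R^N\setminus\Omega$ is compact, $R=\infty$, $\tau\in[0,1]$ and $p=p_0$.
\end{itemize}
In both cases $0\le u\le Gf(u)$, and $Au+u=f(u)$ in $\Omega_R$.

\begin{lemma}\label{sup}
Admissible functions are uniformly bounded in $C^s(\R^N)$. Moreover, $\mathfrak d(O)=-1$ for every bounded $C^2$ open set $O\neq\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{Cs} it suffices to bound $M=\max u$. In case (a) we use the blow-up method of \cite{GS}. If $M_n\to\infty$, we rescale at a maximum point and apply \eqref{Cs}. The limit is a bounded positive solution of $AU=U^{p-1}$, either in $\R^N$ or in a half-space with zero exterior data. For $2<p<2_s^*$ neither exists \cite{CLL}.

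The same argument bounds the solutions of $u=G_O(f(u)+t)$ for bounded $t\ge0$. Testing with the first eigenfunction shows that there is no solution for large $t$. So the degree on a large ball of $X$ is $0$. The index of $u=0$ is $1$, and hence $\mathfrak d(O)=-1$.

In case (b) put $q=p_0-1$. Given $x_0\in\R^N$, choose a unit ball $B\subset\Omega$ with $2\le\dist(x_0,B)\le C$. Let $\varphi=\eta^{q/(q-1)}$, where $\eta\in C_c^\infty(B)$ is a fixed bump function translated to $B$. By convexity $A\varphi\le C\varphi^{1/q}$ in $B$. Also $A\varphi<0$ outside $B$, and $A\varphi\le-c$ in $B_1(x_0)$. Testing the equation with $\varphi$ gives
$$\int u^q\varphi+c\int_{B_1(x_0)}u\le C\int u\varphi^{1/q}\le C\Big(\int u^q\varphi\Big)^{1/q}.$$
Thus $\int_{B_1(x_0)}u\le C$ for every $x_0$. From $u\le M^{q-1}Gu$ and \eqref{G} we get $M\le CM^{q-1}(Mr^{2s}+r^{2s-N})$ for $0<r\le1$. The choice $r=M^{-1/N}$ gives $M\le CM^{q-2s/N}$. This bounds $M$, since $q-2s/N<1$.
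\end{proof}

\begin{proposition}\label{diam}
There is $C$ such that $\diam S(u)\le C$ for every admissible $u$.
\end{proposition}

\begin{proof}
Suppose that $u_n$ is admissible, with parameter $R_n$, and that $S_n=S(u_n)$ has diameter tending to infinity. Write $\Omega_n=\Omega_{R_n}$.

\smallskip
\noindent\textbf{Step 1: an extreme point at which the boundary is favourably inclined.}
Let $y_n$ maximize $|x|$ on $S_n$. If $|y_n|/\diam S_n\to\infty$, rescale by $x\mapsto(x-y_n)/l_n$ with $l_n=\diam S_n$. Otherwise rescale by $x\mapsto x/l_n$ with $l_n=|y_n|$. The rescaled sets $S_n$ converge in the Hausdorff sense to a compact set $\hat S\subset\overline B_1$ with more than one point.

We claim that there are a point $c_0$, a unique point $x^*\in\hat S$ farthest from $c_0$, and a closed ball $\mathcal B$ centred at $x^*$, for which one of the following holds. Here $e_0=(x^*-c_0)/|x^*-c_0|$.
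\begin{itemize}
\item[(i)] $\mathcal B$ lies in the rescaled $\Omega_n$ for large $n$.
\item[(ii)] The rescaled functions $\psi_{R_n}/l_n$ converge in $C^1(\mathcal B)$ to a function $\hat\psi$ with $e_0\cdot\nabla\hat\psi<0$ on $\mathcal B$.
\end{itemize}
It suffices to find a centre $c$ and a farthest point $x^*$ with these properties but without uniqueness, since we may then take $c_0=2c-x^*$.

In the first rescaling, the domains converge to $\R^N$ or to a half-space with inner unit normal $\mathbf n$. In the former case any $c$ works. In the latter $c=2\mathbf n$ works, because $(x-c)\cdot\mathbf n<0$ on $\overline B_1$.

In the second rescaling, \eqref{bd} holds for some $a\in(0,\infty]$, and $\hat S$ meets the unit sphere. Let $\tilde\psi\in C^2(\R^N)$ agree with $\psi_{0,a}$ for $|x|\ge1/2$. Let $x^*$ maximize $g=|x|^2-\varepsilon\tilde\psi$ on $\hat S$. For small $\varepsilon>0$ we have $|x^*|>1/2$ and $D^2g\ge I$ on $\overline B_1$. Therefore
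$$\nabla g(x^*)\cdot(x-x^*)+\tfrac12|x-x^*|^2\le0\qquad\mbox{for }x\in\hat S,$$
which says that $x^*$ is farthest from $c=x^*-\nabla g(x^*)$. If $\psi_{0,a}(x^*)>0$, then (i) holds. Otherwise $\psi_{0,a}(x^*)=0$, and \eqref{star} gives $\nabla g\cdot\nabla\psi_{0,a}\le-\varepsilon|\nabla\psi_{0,a}|^2<0$ at $x^*$. This is (ii), and the claim is proved. In case (b) of \eqref{adm}, the construction always yields (i).

\smallskip
\noindent\textbf{Step 2: a fixed fraction of $S_n$ lies away from the extreme point.}
Shrink $\mathcal B$, of radius $4\sigma$ say, so that it does not contain $\hat S$ and does not meet the hyperplane $\Pi=c_0+e_0^\perp$. Choose $c_1,\dots,c_{2N}\in\Pi$ such that any $N$ of them are affinely independent. Take them so close to $c_0$ that each point of $\hat S$ farthest from some $c_j$ lies in $B_\sigma(x^*)$. In case (ii) we also require that its direction from $c_j$ satisfies (ii) in place of $e_0$.

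By \eqref{tail} there is $L_1\geq1$ such that $u_n\le\delta/2$ at distance at least $L_1$ from $S_n$. Fix $L\ge1$ and put $L'=3L+L_1+1$. Until Step 5, $n$ is large depending on $L$.

Return to the original coordinates, in which the centres and $\mathcal B$ depend on $n$. Let $\rho_j=\max_{S_n}|x-c_j|$ and
$$Z_j=\{x\in S_n:|x-c_j|>\rho_j-L'\}.$$
These sets lie in $\mathcal B$, as do the analogous sets with $L'+1$ in place of $L'$. The distances to any $N$ of the centres form a coordinate system on $\mathcal B$, with Jacobian bounded below independently of $n$. So any $N$ of the sets $Z_j$ intersect in measure at most $C_L$. Consequently $\sum_j|Z_j|\le(N-1)|S_n|+C_L$, and $|Z_j|\le\frac12|S_n|+C_L$ for some $j$. For this $j$ let
$$E=\{y:\ u_n(y)\ge\tfrac78\delta,\ |y-c_j|\le\rho_j-L'\}.$$
Then $E\supset S_n\setminus Z_j$. By Lemma \ref{sup}, $E$ also contains a ball of fixed radius about a point of $S_n\setminus\mathcal B$. These two facts give
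\begin{equation}\label{E}
|E|\ge c_L|S_n|.
\end{equation}

We now drop $n$ and $j$. After a rigid motion, a point of $S$ farthest from the centre is the origin, and the centre is $-\rho e_1$. Thus
\begin{equation}\label{ball}
|x|^2\le-2\rho x_1\quad\mbox{on }S\cup E,\qquad x_1\le-L'\quad\mbox{on }E.
\end{equation}
Put $r=\sigma l_n$, which is comparable to $\rho$. By (i) or (ii), we have the following property:
\begin{equation}\label{M}
\mbox{if }u(x)>0,\ t\ge0\mbox{ and }x,\,x-te_1\in B_{2r},\mbox{ then }x-te_1\in\Omega_n.
\end{equation}

\smallskip
\noindent\textbf{Step 3: two barriers.}
For $|\lambda|\le L$ put $\xi=x-\lambda e_1$, $H=\{\xi_1>0\}$ and $B^+=H\cap\{|\xi|<r\}$. Let $x^\lambda$ be the reflection in $\partial H$ and $w(x)=u(x^\lambda)-u(x)$. In this step and the next, ``odd'' refers to this reflection. Put $\ell=10\sqrt{2\rho L}$, so that $L\ll\ell\ll r$. By \eqref{ball}, the $1$-neighbourhood of $S\cap H$ lies in $B_{\ell/5}\subset\{|\xi|<\ell/4\}$.

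The first barrier records the contribution of $E$. Let $\zeta:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,L+L_1]$ and to $1$ on $[L+L_1+1,\infty)$. Let $\Phi$ be the odd function given in $H$ by
$$\Phi(x)=\zeta(x_1)\big(u(x^\lambda)-\tfrac34\delta\big)^+.$$
Then $w-\Phi\ge\delta/4$ on $H\cap\supp\Phi$, and $\Phi(y^\lambda)\ge\delta/8$ for $y\in E$.

Let $y\in E$ and $h=\lambda-y_1$, so that $h\ge|y_1|/2\geq1$. For $x\in H$ with $|\xi|<\ell$, \eqref{ball} gives $|x-y|^2\le C_L\rho h$ and $|x-y|\le C\rho$. Since $|x-y|^2-|x-y^\lambda|^2=4\xi_1h$, we obtain
$$|x-y^\lambda|^{-\alpha}-|x-y|^{-\alpha}\ge2\alpha\,\xi_1h\,|x-y|^{-\alpha-2}\ge c_L\,\xi_1\rho^{-\alpha-1}.$$
In view of \eqref{E}, on $H\setminus\supp\Phi$ we have
\begin{equation}\label{gain}
-A\Phi>0,\qquad\mbox{and}\qquad -A\Phi\ge c_L|S|\rho^{-\alpha-1}\xi_1\ \mbox{ if }|\xi|<\ell.
\end{equation}

The second barrier controls the region where \eqref{M} is not available. Points of $H\setminus B^+$ have distance at least $c\rho$ from $S$, by \eqref{ball}. So \eqref{tail} gives
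$$u\le\varepsilon:=C|S|\rho^{-\alpha}\quad\mbox{on }H\setminus B^+.$$
Let $P$ be the function with $AP=0$ in $B_1$ and $P(y)=\operatorname{sgn}y_1$ outside $B_1$. It is given by the Poisson kernel $c(1-|y|^2)^s(|y'|^2-1)^{-s}|y-y'|^{-N}$ of the ball. It is odd in $y_1$, smooth in $B_1$, and continuous and nonnegative on $\{y_1>0\}$. Moreover $P(y)\ge cy_1$ on $B_{1/2}\cap\{y_1>0\}$.

Fix a radial $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. For $t\in\{\ell,r\}$ let $P_t(x)=\eta(\xi/t)P(\xi/r)$. The functions $y\mapsto(r/t)\eta(y)P(ty/r)$ are odd in $y_1$ and uniformly bounded in $C^3$. Hence, in $H$,
$$|AP_t|\le Ct^{-2s}\xi_1/r,\qquad\mbox{and}\qquad AP_t\le0\ \mbox{ if }|\xi|\ge t/2.$$
The second inequality holds because $P_t$ is odd, nonnegative in $H$, and zero near the point. Define
$$\Theta=\varepsilon\Big[1-\eta(\xi/r)+C_1r^{-2s}\big(1-\eta(\xi/\ell)\big)\Big]P(\xi/r).$$
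This function is odd and nonnegative in $H$. It vanishes for $|\xi|\le\ell/4$, and it is at least $\varepsilon$ on $H\setminus B^+$. In $B^+$ we have $A\Theta=-\varepsilon(AP_r+C_1r^{-2s}AP_\ell)$. We distinguish three regions of $B^+$.
\begin{itemize}
\item If $|\xi|\ge r/2$, then $A\Theta\ge0$.
\item If $\ell/2\le|\xi|<r/2$, then $A\Theta\ge-C\varepsilon r^{-2s-1}\xi_1$ and $\Theta\ge cC_1\varepsilon r^{-2s-1}\xi_1$. We fix $C_1$ so large that $A\Theta+\frac12\Theta\ge0$ there.
\item If $|\xi|<\ell/2$, then $A\Theta\ge-C|S|\rho^{-\alpha-1-2s}\xi_1$. This is smaller than the gain in \eqref{gain} by a factor of order $\rho^{-2s}$.
\end{itemize}
Therefore
\begin{equation}\label{comp}
A\Theta+\tfrac12\Theta-A\Phi>0\quad\mbox{in }B^+\setminus\supp\Phi.
\end{equation}

\smallskip
\noindent\textbf{Step 4: moving the plane.}
Let $W=w-\Phi+\Theta$. It is odd, and continuous in $H$. It is nonnegative on $H\setminus B^+$, positive on $H\cap\supp\Phi$, and has nonnegative lower limit at $\partial H$. If $x\in B^+\setminus\supp\Phi$ and $u(x)>0$, then $x,x^\lambda\in\Omega_n$ by \eqref{M}. The convexity of $f$ and \eqref{comp} then give
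\begin{equation}\label{W}
AW(x)>\big(f'(u(x))-1\big)w(x)-\tfrac12\Theta(x).
\end{equation}

Suppose that $W$ is negative somewhere in $H$. Its minimum over $H$ is attained at some $x\in B^+\setminus\supp\Phi$. There $w(x)<0$, so $u(x)>0$. By oddness,
\begin{align*}
AW(x)&=c_{N,s}\,\mathrm{PV}\!\int_H\Big[\big(W(x)-W(y)\big)\big(|x-y|^{-\alpha}-|x-y^\lambda|^{-\alpha}\big)+2W(x)|x-y^\lambda|^{-\alpha}\Big]dy\\
&\le c_{N,s}W(x)\int_{H\cap\{W\ge0\}}|x-y|^{-\alpha}\,dy<0.
\end{align*}
If $x\notin S$, then \eqref{W} gives $AW(x)>-\frac12W(x)>0$, which is impossible. So $x\in S\cap H$ and $\Theta(x)=0$. Now \eqref{W} gives $AW(x)\ge CW(x)$, and so the last integral is at most a constant. It follows that $H\cap B_1(x)\cap\{W<0\}$ has measure at least some fixed $\theta_0>0$. This set is contained in
$$Y_\lambda=H\cap B_{\ell/5}\cap\{w<0\}.$$
We have shown that $W\ge0$ in $H$ if $S\cap H=\emptyset$ or $|Y_\lambda|<\theta_0$.

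Suppose next that $W\ge0$ in $H$. Then $w\geq0$ in $H\cap B_{\ell/5}$, so $Y_\lambda=\emptyset$. In fact $w(x)>0$ at every $x\in H\cap B_{\ell/5}$ with $u(x)>0$. Otherwise $W(x)=0$ would be a minimum outside $\supp\Phi$, and $AW(x)\le0$ would contradict \eqref{W}. By dominated convergence, $|Y_{\lambda'}|\to0$ as $\lambda'\to\lambda$.

The set of $\lambda\in[-L,L]$ with $Y_\lambda=\emptyset$ is therefore open and closed. It contains $L$, since $S\subset\{x_1\le0\}$. So it is the whole interval, and $u$ is nonincreasing in $x_1$ on $B_L$.

\smallskip
\noindent\textbf{Step 5: conclusion.}
Let $L\to\infty$ along a diagonal subsequence. In the coordinates of Step 2, $u_n$ converges locally uniformly to a bounded function $U$ which is nonincreasing in $x_1$. We have $U(0)\ge\delta$, and $U\le\delta/2$ for $x_1\ge L_1$. The function $U$ solves $AU+U=f(U)$ in a set $\Omega'$. By (i), (ii) and flatness, $\Omega'$ is $\R^N$ or a half-space whose inner normal has negative first component.

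The function $\phi=U(\cdot-L_1e_1)-U$ is nonnegative and nonzero, and $(A+1)\phi\ge f'(U)\phi$ in $\Omega'$. Thus $\phi>0$ in $\Omega'$. Testing with $\varphi^2/\phi$ gives
$$\int f'(U)\varphi^2\le\int\varphi\,(A+1)\varphi\qquad\mbox{for all }\varphi\in C_c^\infty(\Omega').$$
The limit $V=\lim_{t\to\infty}U(\cdot-te_1)$ is a bounded Lipschitz solution in $\R^N$ with $V(0)\ge\delta$. It satisfies the same inequality for all $\varphi\in H^s(\R^N)$.

Take $\varphi=V\eta_t$ with $\eta_t=\langle x/t\rangle^{-\alpha/2}$. Splitting the integral at $|x-y|=\frac12 t\langle x/t\rangle$, one finds $\int(\eta_t(x)-\eta_t(y))^2|x-y|^{-\alpha}dy\le Ct^{-2s}\eta_t(x)^2$. Using the equation for $V$, we obtain
$$(p-2)\int V^p\eta_t^2\le\frac{c_{N,s}}2\iint V(x)V(y)\frac{(\eta_t(x)-\eta_t(y))^2}{|x-y|^\alpha}\,dx\,dy\le Ct^{-2s}\int V^2\eta_t^2.$$
H\"older's inequality gives $\int V^p\eta_t^2\le Ct^{N-2sp/(p-2)}$. The exponent is negative because $p<2^*_s$. Letting $t\to\infty$ yields $V=0$, a contradiction.
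\end{proof}

For $u\in X$ with $\max u>1/4$, define the barycentre
$$z(u)=\frac{\int x\,(u-\frac14)^+dx}{\int(u-\frac14)^+dx}.$$
It depends continuously on $u$ and lies in the convex hull of $S(u)$. Proposition \ref{diam} and \eqref{tail} give the following.

\begin{corollary}\label{peak}
Every admissible $u$ satisfies $u(x)\le C\langle x-z(u)\rangle^{-\alpha}$, with $C$ independent of $u$.
\end{corollary}

\section{The force on a distant peak and the proof of Theorem \ref{T1}}

For a closed set $K$ put
$$\Gamma_K(x)=\int_K|x-y|^{-2\alpha}\,dy,\qquad x\notin K.$$
The function $\Gamma_K$ has no critical point if $K$ is a half-space. The same is true if $K$ is a cone with nonempty interior, because $\Gamma_K$ is then positive and homogeneous of degree $N-2\alpha<0$ about the vertex.

Suppose that $\Sigma\ne\emptyset,S^{N-1}$. Then the cone $\{\psi_0\le0\}$ has nonempty interior. Set
$$\mathcal T=\{\psi_{0,1}>0\},\qquad\Gamma=\Gamma_{\R^N\setminus\mathcal T}.$$
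The set $\mathcal T$ is bounded. Each ray through $\Sigma$ meets it in an interval $(0,r)$ with $r>1$, so $\mathcal T$ is homotopy equivalent to $\Sigma$.

If $x_n\in\mathcal T$ tends to $\partial\mathcal T$, rescale about $x_n$ by $\dist(x_n,\partial\mathcal T)$. The complement of $\mathcal T$ then converges to a half-space or to a translate of $\{\psi_0\le0\}$. Hence $\Gamma\to\infty$ at $\partial\mathcal T$, and $\nabla\Gamma\neq0$ near $\partial\mathcal T$. We fix a sublevel set $D_*=\{\Gamma<t\}$ containing all critical points. Its closure is a deformation retract of $\mathcal T$, so the Poincar\'e--Hopf theorem gives
\begin{equation}\label{PH}
\deg(\nabla\Gamma,D_*,0)=\chi(\Sigma).
\end{equation}

The next lemma allows for a weight which will be needed in Section 5.

\begin{lemma}\label{force}
Let $\epsilon_0\in(0,1/2)$, $\tau_n\in[0,1]$, $R_n\geq R_*$, and let $Y_n\in\R^N$ be bounded. Put $b_n=1+\epsilon_0\arctan((x-z_n)\cdot Y_n)$ and suppose that
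$$u_n=(1-\tau_n)G_{\Omega_{R_n}}f(u_n)+\tau_nG(b_nf(u_n)),\qquad 0\le u_n\le C\langle x-z_n\rangle^{-\alpha},\qquad\max u_n\ge\tfrac12.$$
Assume that $d_n=\dist(z_n,\R^N\setminus\Omega_{R_n})\to\infty$. Assume also that there is a closed set $K$ with $|\partial K|=0$ such that the indicator functions of $(\Omega_{R_n}-z_n)/d_n$ converge to that of $\R^N\setminus K$, locally uniformly off $\partial K$. Then
$$\tau_n\gamma_nY_n=d_n^{-\alpha-1-2s}\big[(1-\tau_n)\gamma_n'\nabla\Gamma_K(0)+o(1)\big],$$
where $\gamma_n$ and $\gamma_n'$ stay in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Translate $z_n$ to $0$ and drop $n$. Let $v=G_{\Omega_R}f(u)=Gf(u)-G\mu$ as in \eqref{mu}. Let $\eta_d=\eta(\cdot/d)$, with $\eta$ as in Step 3 above. By \eqref{Cs}, $u\ge1/4$ on a ball of fixed radius at bounded distance from $0$. So we may assume that $\int f(u)\to m>0$.

We first identify $\mu$. Since $\mu=f(u)-(A+1)v$ vanishes on $B_d$,
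$$\mu(\R^N)=\int(1-\eta_d)(f(u)-v)+\int vA\eta_d\le Cd^{-2s}.$$
Hence $\int v=\int f(u)-\mu(\R^N)\to m$. Since $v\le C\langle x\rangle^{-\alpha}$, the functions $d^\alpha v(d\,\cdot)$ converge weakly$^*$, away from $0$, to a locally bounded function $v_\infty$ which vanishes a.e. on $K$. For $\varphi\in C_c^\infty(\R^N\setminus\{0\})$,
$$d^{2s}\int\varphi(x/d)\,d\mu\to-mA\varphi(0)-\int v_\infty\varphi=\int\big(c_{N,s}m|y|^{-\alpha}-v_\infty\big)\varphi\,dy.$$
The limit measure is absolutely continuous and supported in $K$. So it equals $c_{N,s}m|y|^{-\alpha}1_K\,dy$. By \eqref{G}, the functions $d^{\alpha+1+2s}\nabla G\mu$ are uniformly bounded on $B_{d/2}$, and
\begin{equation}\label{Gmu}
d^{\alpha+1+2s}\nabla G\mu\to c\,m\int_K\frac{y}{|y|^{2\alpha+2}}\,dy=c'\nabla\Gamma_K(0)\quad\mbox{locally uniformly},\qquad c'>0.
\end{equation}

Now let $\tilde b=1-\tau+\tau b$ and $g=\tilde bf(u)$. Then $u=Gg-(1-\tau)G\mu$, and $u$ is $C^1$ in $B_d$. Thus
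\begin{equation}\label{bal}
\int\eta_dg\nabla u=\int\eta_dg\nabla Gg-(1-\tau)\int\eta_dg\nabla G\mu.
\end{equation}
The left-hand side equals
$$-\int F(u)\nabla(\eta_d\tilde b)=-\tau\gamma Y+O(d^{N-1-p\alpha}),\qquad\gamma=\epsilon_0\int\frac{\eta_dF(u)}{1+(x\cdot Y)^2}.$$
Since $\nabla G$ is odd, the first term on the right is
$$\frac12\iint\big(\eta_d(x)-\eta_d(y)\big)g(x)g(y)\nabla G(x-y)\,dx\,dy.$$
To justify this, replace $G$ by $\min\{G,k\}$ and let $k\to\infty$, using $\eta_dg\in C^1_c$ and $|x||\nabla G|\in L^1$. The integrand vanishes when both points lie in $B_{d/4}$. By \eqref{G}, the term is at most
$$\frac Cd\int_{|x|\ge d/4}g(x)\langle x\rangle^{-\alpha}dx=O(d^{N-1-p\alpha}).$$
Since $p>2$, we have $N-1-p\alpha<-\alpha-1-2s$. The lemma now follows from \eqref{Gmu} and \eqref{bal}.
\end{proof}

\begin{lemma}\label{far}
Suppose that $\Sigma\ne\emptyset,S^{N-1}$. Let $u_n$ solve $(P)$ in $\Omega_{R_n}$, where $R_*\le R_n\le\infty$, and let $z_n=z(u_n)$ satisfy $|z_n|\to\infty$. Then, along a subsequence, $R_n<\infty$ and $z_n/R_n$ converges to a critical point of $\Gamma$ in $\mathcal T$.
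\end{lemma}

\begin{proof}
Let $d_n=\dist(z_n,\R^N\setminus\Omega_{R_n})$, so that $d_n\le C|z_n|$. If $d_n$ is bounded, then by Corollary \ref{peak} and flatness, $u_n(\cdot+z_n)$ converges to a solution of $(P)$ in a half-space. This is excluded by Lemma \ref{one}. So $d_n\to\infty$.

If $d_n/|z_n|\to0$, Lemma \ref{force} applies with $K$ a half-space. Otherwise $z_n/d_n\to\bar z$ and $R_n/d_n\to a\in(0,\infty]$, and by \eqref{bd} the lemma applies with $K=\{\psi_{0,a}\le0\}-\bar z$. As $\tau_n=0$, it gives $\nabla\Gamma_K(0)=0$. So $K$ is neither a half-space nor a cone, which forces $a<\infty$. Since $\{\psi_{0,a}>0\}=a\mathcal T$, the point $\bar z/a$ is critical for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Corollary \ref{peak}, the pointwise estimate follows once $z(u)$ is bounded. If $\Sigma=\emptyset$, then $\Omega$ is bounded and there is nothing to prove. If $\Sigma\ne\emptyset,S^{N-1}$, apply Lemma \ref{far} with $R_n=\infty$.

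If $\Sigma=S^{N-1}$, then $\R^N\setminus\Omega\subset B_{R_0}$ for some $R_0$. Put $e=z(u)/|z(u)|$. If $|z(u)|$ is large, Corollary \ref{peak} gives $u<\delta$ on $\{x\cdot e<R_0\}$. This contradicts Lemma \ref{one}, applied with $b=1$ and the measure in \eqref{mu}.

Thus the solutions are bounded in $X$, and they satisfy $\max u\geq1$. They form a compact subset of $X$. If $u_n\to u$ in $X$, then $f(u_n)\to f(u)$ in $L^2$. So they also form a compact subset of $H^s(\R^N)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The case $\Sigma=\emptyset$ is contained in Lemma \ref{sup}, so we assume $\Sigma\neq\emptyset$. The bounds of Theorem \ref{T1} are locally uniform in $p$. By homotopy invariance we may therefore take $p=p_0$. Set
$$\mathcal U=\Big\{u\in X:\ \max u>\tfrac12,\ \ \sup_x\langle x-z(u)\rangle^\beta|u(x)|<C_0\Big\}.$$
This set is open and invariant under translations. By Corollary \ref{peak}, we can fix $C_0$ so that $\mathcal U$ contains all admissible functions associated with each of the three sets $\Omega$, $\R^N$ and $\{x_1>0\}$. For a bounded open set $D\subset\R^N$, let
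$$\mathcal O(D)=\{u\in\mathcal U:z(u)\in D\}.$$
This is a bounded open subset of $X$. Each of its boundary points lies in $\partial\mathcal U$ or has barycentre on $\partial D$.

\begin{lemma}\label{U}
There is $\epsilon_1>0$ such that no $u\in\partial\mathcal U$ satisfies both $0\le u\le2Gf(u)$ and $\|u-Gf(u)\|_\infty\le\epsilon_1$.
\end{lemma}

\begin{proof}
Otherwise take such a sequence $u_n$ with $\|u_n-Gf(u_n)\|_\infty\to0$, translated so that $z(u_n)=0$. Then $u_n\le C\langle x\rangle^{-\alpha}$, and $Gf(u_n)$ is precompact in $X$. So $u_n$ converges in $X$ to a function $U\in\partial\mathcal U$ with $U=Gf(U)\neq0$. But all such functions belong to the open set $\mathcal U$.
\end{proof}

For a continuous field $Y:\overline D\to\R^N$, define a compact map on $\overline{\mathcal O(D)}$ by
$$M_Yu=G(b_uf(u)),\qquad b_u(x)=1+\epsilon_0\arctan\big((x-z(u))\cdot Y(z(u))\big).$$
We fix $\epsilon_0\in(0,1/2)$ so small that $\|M_Yu-Gf(u)\|_\infty\le\epsilon_1/2$ for all $Y$ and $u$. We shall use the homotopy
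\begin{equation}\label{hom}
u=(1-\tau)G_{\Omega_R}f(u)+\tau M_Yu,\qquad u\in\overline{\mathcal O(D)}.
\end{equation}
By \eqref{mu} and Lemma \ref{U}, a solution of \eqref{hom} does not lie on $\partial\mathcal U$ if
\begin{equation}\label{small}
(1-\tau)\sup_{\R^N\setminus\Omega_R}Gf(u)\le\epsilon_1/2.
\end{equation}

\begin{lemma}\label{model}
There is an integer $\kappa$ such that, whenever $Y\ne0$ on $\partial D$,
$$\deg(I-M_Y,\mathcal O(D),0)=\kappa\deg(-Y,D,0).$$
\end{lemma}

\begin{proof}
A fixed point $u$ of $M_Y$ does not lie on $\partial\mathcal U$. By Lemma \ref{one} with $\nu=0$, it satisfies $Y(z(u))=0$. So the left-hand side is defined. It is invariant under homotopies of $Y$ without zeros on $\partial D$. It is also additive over disjoint neighbourhoods of the zeros of $Y$, and invariant under translations.

By Sard's theorem we may assume that $Y$ is smooth with nondegenerate zeros. The group $GL(N,\R)$ has two components. Hence each zero contributes an integer $\kappa_+$ or $\kappa_-$, which depends only on the sign of $\det(-DY)$ there. Finally, the fields $(x_1^2-t,x_2,\dots,x_N)$ with $|t|\le1$, on $B_2$, show that $\kappa_++\kappa_-=0$.
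\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\ \\
\noindent\textbf{Step 1: if $\Sigma\ne S^{N-1}$, then $\mathfrak d(\Omega)=-1-\kappa\chi(\Sigma)$.}
By Lemma \ref{far} there is $\Lambda$ with the following property. For all large $R<\infty$, every solution of $(P)$ in $\Omega_R$ belongs to one of the disjoint sets $\mathcal O(B_\Lambda)$ and $\mathcal O(RD_*)$. Enlarging $\Lambda$, we may assume that every solution in $\Omega$ belongs to $\mathcal O(B_\Lambda)$. Since $\Omega_R$ is bounded, Lemma \ref{sup} gives
\begin{equation}\label{split}
-1=\deg\big(I-G_{\Omega_R}f,\mathcal O(B_\Lambda),0\big)+\deg\big(I-G_{\Omega_R}f,\mathcal O(RD_*),0\big).
\end{equation}
As $R\to\infty$, we have $G_{\Omega_R}f\to G_\Omega f$ in $X$, uniformly on bounded sets. This follows from compactness and from uniqueness for the linear problem. So the first term in \eqref{split} equals $\mathfrak d(\Omega)$ for large $R$.

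For the second term, use \eqref{hom} with $D=RD_*$, $Y(z)=-\nabla\Gamma(z/R)$ and $\tau\in[0,1]$. Condition \eqref{small} holds for large $R$, because $\dist(RD_*,\R^N\setminus\Omega_R)\ge cR$.

Suppose that there are solutions $u_n$ with $R_n\to\infty$ and $z(u_n)/R_n\to\bar z\in\partial D_*$. They satisfy $u_n\le2Gf(u_n)\le C\langle x-z(u_n)\rangle^{-\alpha}$, so Lemma \ref{force} applies. The vector $\nabla\Gamma_K(0)$ is a positive multiple of $\nabla\Gamma(\bar z)\ne0$, whereas $Y_n\to-\nabla\Gamma(\bar z)$. Taking the scalar product with $\nabla\Gamma(\bar z)$, we get
$$c\,\tau_nd_n^{\alpha+1+2s}+c\,(1-\tau_n)\le o(1),$$
which is impossible. Hence, for large $R$, the homotopy has no solution on $\partial\mathcal O(RD_*)$. By Lemma \ref{model} and \eqref{PH}, the second term in \eqref{split} equals $\kappa\chi(\Sigma)$.

\smallskip
\noindent\textbf{Step 2: $\kappa=-1$.}
By the choice of $C_0$, Step 1 applies to the half-space $\{x_1>0\}$ with the same $\kappa$. Its link is a hemisphere, so $\chi=1$. It carries no solution, so its degree is $0$. Thus $0=-1-\kappa$. This proves the theorem when $\Sigma\ne S^{N-1}$.

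\smallskip
\noindent\textbf{Step 3: the case $\Sigma=S^{N-1}$.}
Let $\R^N\setminus\Omega\subset B_{R_0}$. Choose $\Lambda>R_0$ so large that $C_0\langle\Lambda-R_0\rangle^{-\beta}<\delta$. We use \eqref{hom} with $R=\infty$, $D=B_\Lambda$ and $Y(z)=\theta z$. Fix $\tau_0<1$ such that \eqref{small} holds on $\overline{\mathcal U}$ for all $\tau\ge\tau_0$. Let $(\tau,\theta)$ run along the polygonal path
$$(0,0)\to(\tau_0,0)\to(\tau_0,1)\to(1,1).$$
No solution lies on $\partial\mathcal U$. On the first segment this is because solutions are admissible, by case (b) of \eqref{adm}. On the other two it follows from \eqref{small}.

Suppose that a solution $u\in\overline{\mathcal U}$ has $|z(u)|\ge\Lambda$, and let $e=z(u)/|z(u)|$. Then $u<\delta$ on $\{x\cdot e<R_0\}$. By \eqref{mu},
$$u=G(bf(u)-\nu),\qquad b=1-\tau+\tau b_u,\qquad \nu=(1-\tau)\mu,$$
where $b$ is a nondecreasing function of $x\cdot e$. If $\tau<1$, then $\nu\ne0$. If $\tau=1$, then $\theta=1$ and $b$ is strictly increasing. Both cases contradict Lemma \ref{one}.

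Thus $\mathcal O(B_\Lambda)$ contains all solutions of $(P)$, and the degree on it is constant along the path. By Lemma \ref{model} and Step 2,
$$\mathfrak d(\Omega)=\kappa\deg(-\mathrm{id},B_\Lambda,0)=(-1)^{N+1}=\chi(S^{N-1})-1.\qedhere$$
\end{proof}

\end{document}
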